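# Thompson's exponential formulas for operators on Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Hermitian matrices $x,y$, the product $e^{ix}e^{iy}$ has the form $e^{i(uxu^*+vyv^*)}$ with unitary $u,v$ (Thompson, 1986), and $e^{x/2}e^ye^{x/2}$ has the form $e^{uxu^*+vyv^*}$ (Klyachko, 2000). We consider the problem of extending these formulas exactly to infinite dimension.

We prove the second formula for all self-adjoint elements of every unital C\*-algebra. We prove the first whenever the diameters of the spectra of $x$ and $y$ have sum less than $2\pi$. Without this restriction the first formula is false on Hilbert space, and the constant $2\pi$ is sharp even for compact operators.

## Introduction

Forty years ago R. C. Thompson [T] showed that for Hermitian matrices $x,y$ there are unitary matrices $u,v$ with
$$e^{ix}e^{iy}=e^{i(uxu^*+vyv^*)}. \tag{1}$$
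His proof used Horn's conjecture on the eigenvalues of a sum, later established by Klyachko and by Knutson and Tao. So and Thompson [ST] conjectured the companion formula
$$e^{x/2}e^{y}e^{x/2}=e^{uxu^*+vyv^*}, \tag{2}$$
which follows from Klyachko's theorem [K] on singular values of products (see [S]). Other proofs and generalizations of that theorem are due to Alekseev, Meinrenken and Woodward [AMW] and to Kapovich, Leeb and Millson [KLM]. All these arguments are finite-dimensional.

The problem of passing to operators was taken up by Antezana, Larotonda and Varela [ALV]. They obtained (1) for compact operators after enlarging the Hilbert space. They also obtained an approximate form of (1) in II$_1$ factors that embed in an ultrapower of the hyperfinite factor. Unitary orbits need not be closed in infinite dimension, so approximation by matrices does not give the exact formulas. The method of Kashiwara and Vergne [KV] and Rouvière [R] does give exact formulas, by power series that converge for small $x,y$.

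Here we prove (2), with no restriction, in every unital C\*-algebra, and hence for all bounded self-adjoint operators (Theorem 2). For (1) we find the precise range of validity in C\*-algebras and show that the same constant is optimal on Hilbert space (Theorems 3 and 4). Two cases that we do not decide are stated in Remark 2.

The idea of scaling $x,y$ by a parameter and compensating by conjugations comes from [KV, R]; a related Moser flow is used in [AMW]. The new ingredient is an explicit formula for the compensating vector field, obtained by integrating over affine triangles (Lemma 1). It bounds the field in norm along the whole flow.

## 1. On the equivalence of the additive and multiplicative problems in a C\*-algebra

Let $\mathcal A$ be a unital C\*-algebra, and write $\operatorname{Ad}(g)a=gag^{-1}$. If the spectrum of $h$ avoids $(-\infty,0]$, then $\log h$ denotes the principal logarithm, so that
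$$\log h=\int_0^1\bigl(1+s(h-1)\bigr)^{-1}(h-1)\,ds. \tag{3}$$
For $a=(a_1,\dots,a_n)\in\mathcal A^n$, $n\ge2$, define the *symmetric product*
$$S(a)=e^{a_1/2}\cdots e^{a_n/2}\;e^{a_n/2}\cdots e^{a_1/2}.$$

We consider elements $a_1,\dots,a_n,c\in\mathcal A$ satisfying one of two conditions:

- **(H)** they are all self-adjoint;
- **(U)** they are all skew-adjoint, each has norm less than $\pi$, and $\|a_1\|+\dots+\|a_n\|+\|c\|<2\pi$.

**Theorem 1.** *Assume* (H) *or* (U).

*(a) If $S(a)=e^c$, there are unitaries $w_j\in\mathcal A$ with $\sum_j w_ja_jw_j^*=c$.*

*(b) If $\sum_j a_j=c$, there are unitaries $w_j\in\mathcal A$ with $S(w_1a_1w_1^*,\dots,w_na_nw_n^*)=e^c$.*

*In both cases the $w_j$ can be chosen so that $w_j-1$ lies in the closed ideal generated by the commutators $[a_k,a_l]$.*

We need three lemmas.

**Lemma 1.** *Let $q_0,\dots,q_n\in\mathcal A$ have a convex hull consisting of invertible elements, and put $q_{n+1}=q_0$. The elements $K_0,\dots,K_n$ defined by (5) below satisfy*
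$$\sum_{j=1}^{n+1}\log(q_{j-1}^{-1}q_j)=\sum_{j=0}^nK_jq_j,\qquad \sum_{j=1}^{n+1}\log(q_jq_{j-1}^{-1})=-\sum_{j=0}^nq_jK_j. \tag{4}$$
*If all $q_j$ are self-adjoint, then all $K_j$ are skew-adjoint.*

*Proof.* Let $\Delta=\{(r,s):r,s\ge0,\ r+s\le1\}$ and $b_j=q_j-q_0$. For $2\le m\le n$ define functions on $\Delta$ by
$$p_m=q_0+rb_{m-1}+sb_m,\qquad \Omega_m=p_m^{-1}\bigl(b_mp_m^{-1}b_{m-1}-b_{m-1}p_m^{-1}b_m\bigr)p_m^{-1}.$$
Thus $p_m=\sum_j\lambda_{mj}q_j$, where $\lambda_{m0}=1-r-s$, $\lambda_{m,m-1}=r$, $\lambda_{mm}=s$, and the other coefficients vanish. Put
$$K_j=\sum_{m=2}^n\iint_\Delta\lambda_{mj}\,\Omega_m\,dr\,ds. \tag{5}$$
For self-adjoint $q_j$ we have $\Omega_m^*=-\Omega_m$, which proves the last assertion.

Suppose the segment from $q$ to $q'$ consists of invertible elements. Then the spectra of $q^{-1}q'$ and $q'q^{-1}$ avoid $(-\infty,0]$. By (3), the integrals of $p^{-1}dp$ and $dp\,p^{-1}$ along this segment are $\log(q^{-1}q')$ and $\log(q'q^{-1})$.

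Differentiation gives
$$\partial_r(p_m^{-1}b_m)-\partial_s(p_m^{-1}b_{m-1})=\Omega_mp_m,$$
$$\partial_r(b_mp_m^{-1})-\partial_s(b_{m-1}p_m^{-1})=-p_m\Omega_m.$$
By Green's formula, the integrals of the two forms around the triangle $q_0\to q_{m-1}\to q_m\to q_0$ are therefore $\iint_\Delta\Omega_mp_m$ and $-\iint_\Delta p_m\Omega_m$. Sum over $m$. The interior edges cancel, and substituting $p_m=\sum_j\lambda_{mj}q_j$ gives (4). ∎

**Lemma 2.** *Let $q_0,\dots,q_n,q_{n+1}=q_0$ be unitaries with $q_j=q_{j-1}e^{f_j}$, where the $f_j$ are skew-adjoint and $\sum_{j=1}^{n+1}\|f_j\|\le\ell<2\pi$. Then every $p$ in the convex hull of the $q_j$ is invertible, and $\|p^{-1}\|\le1/\cos^2(\ell/4)$.*

*Proof.* We use the hemisphere argument from R. A. Horn's proof of Fenchel's theorem [H]. Represent $\mathcal A$ faithfully and unitally on a Hilbert space. On its unit sphere the geodesic distance is $\angle(\xi,\eta)=\arccos\operatorname{Re}\langle\xi,\eta\rangle$.

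For a unit vector $\xi$, the arcs $q_{j-1}e^{sf_j}\xi$, $0\le s\le1$, form a closed curve of length at most $\ell$. Choose points $\eta,\eta'$ dividing it into two parts of equal length. For any $\zeta$ on the curve, the angles $\varphi=\angle(\zeta,\eta)$ and $\varphi'=\angle(\zeta,\eta')$ have sum at most $\ell/2<\pi$. Hence
$$\operatorname{Re}\langle\zeta,\eta+\eta'\rangle=2\cos\frac{\varphi+\varphi'}2\cos\frac{\varphi-\varphi'}2\ge2\cos^2\frac\ell4.$$
Taking convex combinations of the points $\zeta=q_j\xi$, we get $\|p\xi\|\ge\cos^2(\ell/4)$. The arcs $e^{-sf_j}q_{j-1}^*\xi$ give the same bound for $p^*$. ∎

Let $V$ be the real Banach space of self-adjoint $n$-tuples in case (H), and of skew-adjoint $n$-tuples in case (U). For $(t,a)\in\mathbb R\times V$ put
$$g_0^\pm=1,\qquad g_j^\pm=e^{\pm ta_1/2}\cdots e^{\pm ta_j/2},\qquad q_j=g_j^+(g_j^-)^{-1}.$$
Then $q_0=1$, $q_n=S(ta)$, and for $1\le j\le n$
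$$q_jq_{j-1}^{-1}=\operatorname{Ad}(g_{j-1}^+)e^{ta_j},\qquad q_{j-1}^{-1}q_j=\operatorname{Ad}(g_{j-1}^-)e^{ta_j}. \tag{6}$$
In case (H) we have $(g_j^-)^{-1}=(g_j^+)^*$, so the $q_j$ are positive. In case (U) all $g_j^\pm$ and $q_j$ are unitary.

Let $D$ be the set of $(t,a)$ for which the convex hull of $q_0,\dots,q_n$ consists of invertible elements. In case (U) we also require $\|ta_j\|<\pi$ for all $j$. The set $D$ is open and contains $\{0\}\times V$.

**Lemma 3.** *There are $C^1$ maps $Z,\kappa_0,\dots,\kappa_n:D\to\mathcal A$, with $\kappa_j^*=-\kappa_j$, such that*
$$Z(0,a)=\sum_j a_j,\qquad tZ(t,a)=\log S(ta),$$
*and, for $t\ne0$ and either sign,*
$$\sum_{j=0}^n\operatorname{Ad}(g_j^\pm)\kappa_j=\pm\frac12\Bigl(Z-\sum_{j=1}^n\operatorname{Ad}(g_{j-1}^\pm)a_j\Bigr). \tag{7}$$
*The $\kappa_j$ are bounded on every subset of $D$ on which $t$, $a$ and the inverses of the elements of the convex hull are bounded. They commute with unital \*-homomorphisms, and they vanish when the $a_j$ commute.*

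*Proof.* Write $q_j-1=td_j$. Each $d_j$ is an everywhere convergent power series in $(t,a)$, bounded on bounded sets, and $d_n(0,a)=\sum_j a_j$. Define
$$Z=\int_0^1(1+std_n)^{-1}d_n\,ds.$$
By (3), it has the two stated properties.

Let $K_j$ be given by (5), and put
$$k_j=\frac1{2t}(g_j^-)^{-1}K_j\,g_j^+,\qquad \kappa_j=\frac12(k_j-k_j^*).$$
Since $b_j=td_j$, each $\Omega_m$ is $t^2$ times a polynomial in $d_{m-1},d_m,p_m^{-1}$. Thus $k_j$ extends to a $C^1$ map on all of $D$. The last two sentences of the lemma follow from this expression.

By definition,
$$\operatorname{Ad}(g_j^+)k_j=\frac{q_jK_j}{2t},\qquad \operatorname{Ad}(g_j^-)k_j=\frac{K_jq_j}{2t}.$$
The logarithms of the elements in (6) are $t\operatorname{Ad}(g^\pm_{j-1})a_j$. The last term of each left-hand sum in (4) is $-tZ$. So (4) gives (7) with $k_j$ in place of $\kappa_j$.

In case (H), the element $k_j=(g_j^+)^*K_jg_j^+/(2t)$ is skew-adjoint by Lemma 1, so $\kappa_j=k_j$. In case (U), the maps $\operatorname{Ad}(g_j^\pm)$ commute with the involution and the right side of (7) is skew-adjoint. We may therefore take skew-adjoint parts. ∎

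*Proof of Theorem 1.* Put $t_0=1$ for (a) and $t_0=0$ for (b).

We start with a uniform bound. Let $0\le t\le1$, and let $a'\in V$ satisfy $\|a'_j\|=\|a_j\|$ and $S(ta')=e^{tc}$. Let $p$ lie in the convex hull of the $q_j(t,a')$. In case (H), every $q_j$, and hence $p$, is at least $\exp(-\sum\|a_j\|)$. In case (U), formula (6) allows us to apply Lemma 2 with $\ell=\sum\|a_j\|+\|c\|$. In both cases
$$(t,a')\in D,\qquad \|p^{-1}\|\le M, \tag{8}$$
where $M$ depends only on the numbers $\|a_j\|$ and $\|c\|$. In particular $(t_0,a)\in D$, and by hypothesis $Z(t_0,a)=c$.

Put $\omega_j=\kappa_0+\dots+\kappa_{j-1}$ for $1\le j\le n+1$. Consider the following equation in $\mathcal A^n$:
$$\dot w_j=\omega_j\bigl(t,a(t)\bigr)w_j,\qquad a_j(t)=w_j(t)a_jw_j(t)^*,\qquad w_j(t_0)=1. \tag{9}$$
Its right side is $C^1$ wherever $(t,a(t))\in D$. It therefore has a unique solution on a maximal relatively open interval $J\subset[0,1]$ containing $t_0$.

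Along this solution, $w_j$ satisfies a linear equation with a skew-adjoint coefficient. Hence $w_j$ is invertible and $w_j^*w_j=1$, so it is unitary.

We claim that $Z(t,a(t))$ is constant on $J$. The factor $E=e^{\pm ta_j(t)/2}=w_je^{\pm ta_j/2}w_j^*$ satisfies
$$\dot E=\bigl(\omega_j\pm\tfrac12a_j(t)\bigr)E-E\omega_j.$$
For $t>0$, the product rule and (7) give
$$\begin{aligned}
\dot g_n^\pm(g_n^\pm)^{-1}
&=\sum_{j=1}^n\Bigl(\operatorname{Ad}(g_{j-1}^\pm)\bigl(\omega_j\pm\tfrac12a_j(t)\bigr)-\operatorname{Ad}(g_j^\pm)\omega_j\Bigr)\\
&=\pm\frac12\sum_{j=1}^n\operatorname{Ad}(g_{j-1}^\pm)a_j(t)+\sum_{j=0}^n\operatorname{Ad}(g_j^\pm)\kappa_j-\operatorname{Ad}(g_n^\pm)\omega_{n+1}\\
&=\pm\frac12Z-\operatorname{Ad}(g_n^\pm)\omega_{n+1}.
\end{aligned}$$
In the derivative of $q_n=g_n^+(g_n^-)^{-1}$ the terms containing $\omega_{n+1}$ cancel. What remains is
$$\dot q_n=\tfrac12(Zq_n+q_nZ)=Zq_n.$$
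Thus $\dot q_n$ commutes with $q_n$, and consequently
$$\frac d{dt}(tZ)=\frac d{dt}\log q_n=q_n^{-1}\dot q_n=Z.$$
So $\dot Z=0$ for $t>0$. By continuity, $Z(t,a(t))=c$ on all of $J$.

It follows that $S(ta(t))=e^{tc}$, so (8) holds along the solution. By Lemma 3, the derivatives $\dot w_j$ are bounded on $J$. The $w_j$ therefore have norm limits at the endpoints of $J$, and by (8) the limit points lie in $D$. Maximality gives $J=[0,1]$.

(a) Take $w_j=w_j(0)$. Then $\sum_j a_j(0)=Z(0,a(0))=c$.

(b) Take $w_j=w_j(1)$. Then $S(a(1))=e^c$.

Finally, pass to the quotient by the closed ideal generated by the $[a_k,a_l]$. There the constant functions $w_j=1$ solve (9). By uniqueness, they are the image of our solution. ∎

## 2. Products of positive exponentials

For invertible $g\in\mathcal A$ put $|g|=(g^*g)^{1/2}$. Then $g=v|g|$ with a unitary $v\in\mathcal A$.

**Theorem 2.** *Let $\mathcal A$ be a unital C\*-algebra.*

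*(a) For all self-adjoint $x,y\in\mathcal A$, formula (2) holds with unitaries $u,v\in\mathcal A$. If $[x,y]$ lies in a closed ideal $\mathcal I$, one can take $u,v\in1+\mathcal I$.*

*(b) For all invertible $g_1,\dots,g_n\in\mathcal A$ there are unitaries $u_j\in\mathcal A$ with*
$$\log|g_1\cdots g_n|=\sum_{j=1}^nu_j\,(\log|g_j|)\,u_j^*.$$

*(c) Conversely, for all self-adjoint $x_1,\dots,x_n\in\mathcal A$ there are unitaries $u_j\in\mathcal A$ with*
$$x_1+\dots+x_n=\log\bigl|e^{u_1x_1u_1^*}\cdots e^{u_nx_nu_n^*}\bigr|.$$

*Proof.* (a) Apply Theorem 1(a) to $a=(x,y)$ and $c=\log(e^{x/2}e^ye^{x/2})$.

(b) Write $g_j=v_j|g_j|$, and put $x_j'=\operatorname{Ad}(v_1\cdots v_j)\log|g_j|$. Then
$$g:=g_1\cdots g_n=e^{x_1'}\cdots e^{x_n'}v_1\cdots v_n,$$
so $gg^*=S(2x_1',\dots,2x_n')$. By Theorem 1(a), the element $\frac12\log(gg^*)$ is a sum of unitary conjugates of the $x'_j$. It is itself a unitary conjugate of $\log|g|$.

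(c) Apply Theorem 1(b) to $(2x_n,\dots,2x_1)$, and use
$$S(2x_n',\dots,2x_1')=|e^{x_1'}\cdots e^{x_n'}|^2$$
for self-adjoint $x_j'$. ∎

**Remark 1.** The theorem can be applied in the C\*-algebra generated by $1$ and the given elements, so the unitaries can be chosen there. Parts (b) and (c) say that the Horn problem for sums and the Horn problem for absolute values of products of invertible elements are equivalent in every unital C\*-algebra. The equivalence concerns the unitary orbits themselves, and no closure is taken.

## 3. Unitary exponentials of total spread less than $2\pi$

The *spread* $\operatorname{spr}x$ of a self-adjoint element is the diameter of its spectrum.

**Theorem 3.** *Let $x_1,\dots,x_n$ be self-adjoint elements of a unital C\*-algebra $\mathcal A$ with $\sum_j\operatorname{spr}x_j<2\pi$.*

*(a) There are unitaries $u_j\in\mathcal A$ with $e^{ix_1}\cdots e^{ix_n}=\exp\bigl(i\sum_ju_jx_ju_j^*\bigr)$.*

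*(b) There are unitaries $u_j\in\mathcal A$ with $\exp\bigl(i\sum_jx_j\bigr)=e^{iu_1x_1u_1^*}\cdots e^{iu_nx_nu_n^*}$.*

*If all $x_j$ lie in a closed ideal $\mathcal I$, one can take $u_j\in1+\mathcal I$.*

*Proof.* Adding real scalars to the $x_j$ does not affect either formula. So we may assume that $\rho=\sum_j\|x_j\|<\pi$.

We first relate ordinary products to symmetric ones. For skew-adjoint $b_1,\dots,b_n$, put $h_1=1$, $h_j=e^{b_1/2}\cdots e^{b_{j-1}/2}$ and $a_j=\operatorname{Ad}(h_j)b_j$. Then
$$e^{b_1}\cdots e^{b_n}=S(a). \tag{10}$$
This follows by induction from the identity $e^{b_1}P=e^{b_1/2}\bigl(\operatorname{Ad}(e^{b_1/2})P\bigr)e^{b_1/2}$. Every skew-adjoint tuple $a$ arises in this way, since the equations $b_j=\operatorname{Ad}(h_j^{-1})a_j$ can be solved successively.

(a) Let $W=e^{ix_1}\cdots e^{ix_n}$. In a faithful representation, $\angle(W\xi,\xi)\le\rho$ for every unit vector $\xi$. Hence $\operatorname{Re}W\ge\cos\rho$, and $c=\log W$ is skew-adjoint with $\|c\|\le\rho$. By (10), $e^c=S(a)$, where $a_j$ is a unitary conjugate of $ix_j$. Condition (U) holds because $2\rho<2\pi$, so Theorem 1(a) applies.

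(b) Apply Theorem 1(b) to $a_j=ix_j$ and $c=i\sum_j x_j$, and then use (10).

For the last assertion, carry out the construction in $\mathbb C1+\mathcal I$ and multiply each $u_j$ by a suitable scalar of modulus one. ∎

## 4. Unitary exponentials of total spread at least $2\pi$

We say that (1) *fails* for $x,y\in\mathcal A$ if no unitaries $u,v\in\mathcal A$ satisfy it. This property is symmetric in $x,y$, because $e^{ix}e^{iy}$ and $e^{iy}e^{ix}$ are unitarily conjugate. Below, $\mathcal H$ is a separable infinite-dimensional Hilbert space.

**Theorem 4.** *Let $\alpha,\beta>0$.*

*(a) If $\alpha+\beta\ge2\pi$, then (1) fails for some self-adjoint $x,y\in C(S^2,M_2(\mathbb C))$ with $\operatorname{spr}x\le\alpha$ and $\operatorname{spr}y\le\beta$.*

*(b) If $\alpha+\beta>2\pi$, then (1) fails for some self-adjoint $x,y\in B(\mathcal H)$ with $\operatorname{spr}x\le\alpha$ and $\operatorname{spr}y\le\beta$.*

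*(c) For every $\varepsilon>0$, formula (1) fails in $B(\mathcal H)$ for some compact self-adjoint $x,y$ with $\operatorname{spr}x+\operatorname{spr}y<2\pi+\varepsilon$.*

Parts (b) and (c) use the standard eigenvalue equation for a rank-one perturbation.

**Lemma 4.** *Let $\mu$ be a probability measure on an interval of length less than $2\pi$. On $L^2(\mu)$, let $y$ be multiplication by the variable $s$ and let $P$ be the projection onto the constants. Let $\theta\in\mathbb R\setminus2\pi\mathbb Z$. Every eigenvalue $e^{i\lambda}$ of $e^{i\theta P}e^{iy}$ is simple and satisfies*
$$\int\frac{d\mu(s)}{|e^{is}-e^{i\lambda}|^2}<\infty,\qquad \int\cot\frac{\lambda-s}2\,d\mu(s)=\cot\frac\theta2. \tag{11}$$

*Proof.* For an eigenvector $f$, put $m=\int f\,d\mu$. The eigenvalue equation reads
$$(e^{i(s-\lambda)}-1)f(s)=(e^{-i\theta}-1)m.$$
If $m=0$, then $f$ is concentrated at one point and has mean zero, so $f=0$. Hence $m\ne0$, and $f$ is determined by $m$. This proves simplicity and the first condition in (11). For the second, solve for $f$, integrate, and use $(e^{-i\varphi}-1)^{-1}=-\frac12+\frac i2\cot\frac\varphi2$. ∎

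*Proof of Theorem 4.* We give an example in each case.

(a) Decreasing $\alpha$ and $\beta$, assume that $\alpha+\beta=2\pi$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $\xi\in S^2$ put
$$x=\frac\alpha2\sigma_3,\qquad y(\xi)=\frac\beta2\sum_{k=1}^3\xi_k\sigma_k,\qquad W(\xi)=e^{ix}e^{iy(\xi)}.$$
At the pole $N=(0,0,1)$ we have $W(N)=-1$. The derivatives of $W$ at $N$ in the two coordinate directions are $i\sin(\beta/2)\,e^{ix}\sigma_k$, $k=1,2$. They span the off-diagonal matrices.

Suppose (1) holds, and put $z=uxu^*+vyv^*$. This is a continuous traceless matrix function, and $z(\xi)$ commutes with $W(\xi)+1$. Divide by $|\xi-N|$ and let $\xi\to N$ in the two directions. We find that $z(N)$ commutes with all off-diagonal matrices. It is therefore scalar, and being traceless it is zero. This contradicts $e^{iz(N)}=-1$.

(b) By symmetry, and after decreasing $\alpha,\beta$ if necessary, assume that $\beta\le\alpha<2\pi$ and $\alpha+\beta>2\pi$. Put $\lambda_0=\alpha+\beta-2\pi$, so that $0<\lambda_0<\beta$. Choose $r>0$ with $[\lambda_0-r,\lambda_0+r]\subset(0,\beta)$.

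Let $\nu$ be the probability measure on this interval with density $(r-|s-\lambda_0|)/r^2$. In Lemma 4 take
$$\mu=(1-\varepsilon)\delta_\beta+\varepsilon\nu,\qquad x=\alpha P.$$
We show that $e^{ix}e^{iy}$ has no eigenvalues when $\varepsilon>0$ is small.

Suppose $e^{i\lambda}$ is an eigenvalue. By the first condition in (11), the distance from $\lambda$ to $\lambda_0+2\pi\mathbb Z$ is at least $r$. Consequently
$$\Bigl|\cot\frac{\lambda-s}2\Bigr|\le\frac2{r-|s-\lambda_0|}\qquad\text{for }|s-\lambda_0|<r,$$
and the $\nu$-integral of the left side is at most $4/r$. The second condition in (11) now gives
$$(1-\varepsilon)\Bigl|\cot\frac{\lambda-\beta}2-\cot\frac\alpha2\Bigr|\le\varepsilon\Bigl(\frac4r+\Bigl|\cot\frac\alpha2\Bigr|\Bigr).$$
Since $|\cot A-\cot B|\ge|\sin(A-B)|$, the left side is at least $(1-\varepsilon)\sin(r/2)$. This is impossible for small $\varepsilon$.

On the other hand, let $z=uxu^*+vyv^*$ for arbitrary unitaries $u,v$. It is a rank-one perturbation of $vyv^*$, so its essential spectrum lies in $[0,\beta]$. For a unit vector $\eta$ in the range of $uPu^*$ we have $\langle z\eta,\eta\rangle>\alpha\ge\beta$. Thus the top of the spectrum of $z$ is an eigenvalue, and $e^{iz}\ne e^{ix}e^{iy}$.

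(c) Assume $\varepsilon<1$. Put $s_k=-\varepsilon/(2k)$ and $\mu=\sum_{k\ge1}2^{-k}\delta_{s_k}$. The operator $y$ of Lemma 4 is compact and has spread $\varepsilon/2$.

The function
$$F(\lambda)=\int\cot\frac{\lambda-s}2\,d\mu(s)$$
is strictly decreasing on each interval $I_k=(s_k,s_{k+1})$ and on $[0,s_1+2\pi)$, and $F(0)<\infty$. Choose $0<\gamma<\varepsilon/2$ with $\cot(\gamma/2)>F(0)$, and put $x=(2\pi+\gamma)P$.

By Lemma 4, every eigenvalue of $W=e^{ix}e^{iy}$ lies in one of the open arcs $e^{iI_k}$. Each arc contains at most one eigenvalue, counted with multiplicity.

Suppose (1) holds. Then $W$ is unitarily equivalent to $e^{iz}$, where
$$z=y+(2\pi+\gamma)\langle\,\cdot\,,\eta\rangle\eta$$
for some unit vector $\eta$. Let $\eta_k$ be the coordinates of $\eta$ in an orthonormal eigenbasis of $y$. None of them vanishes, since otherwise $e^{is_k}$ would be an eigenvalue of $W$.

The function $\sum_k|\eta_k|^2/(\lambda-s_k)$ therefore runs from $+\infty$ to $-\infty$ on each $I_k$. Where it equals $(2\pi+\gamma)^{-1}$, the vector $(\lambda-y)^{-1}\eta$ is an eigenvector of $z$ with eigenvalue $\lambda$. So $z$ has an eigenvalue in every $I_k$.

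It also has a positive eigenvalue, because it is compact and $\langle z\eta,\eta\rangle>0$. The corresponding eigenvalue of $e^{iz}$ must lie in some arc $e^{iI_k}$. That arc then carries two orthogonal eigenvectors, a contradiction. ∎

**Remark 2.** Formula (2) passes from matrices to operators unchanged. Formula (1), which holds for all Hermitian matrices, does not. By Theorems 3 and 4(a), for $\alpha,\beta>0$ it holds in all unital C\*-algebras for all pairs with $\operatorname{spr}x\le\alpha$ and $\operatorname{spr}y\le\beta$ if and only if $\alpha+\beta<2\pi$. In $B(\mathcal H)$ the threshold is the same, but we have not decided the borderline case $\alpha+\beta=2\pi$ there.

In II$_1$ factors, Theorems 2 and 3 give exact formulas with no embeddability assumption. The examples of Theorem 4 do not apply to these factors, and we have not decided whether (1) always holds in them when the total spread is at least $2\pi$.
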